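\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Short proofs for weaving Schauder frames and bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Casazza, Freeman, and Lynch on weaving in Banach spaces. The first says that if all weavings of two approximate Schauder frames are approximate Schauder frames, then they are so with a common constant. We obtain it from the Baire category theorem and the continuity of inversion. The second gives six equivalent conditions for all weavings of two unconditional bases to be unconditional bases. We deduce it from a single compactness lemma, which yields both the uniform constant and the completeness of the weavings.
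\end{abstract}

\maketitle

\section{Introduction}

Bemrose, Casazza, Gr\"ochenig, Lammers, and Lynch \cite{BCGLL} introduced weaving for Hilbert space frames. Given two systems of measurements with the same index set, one picks at each index a measurement from either system, and asks whether stable recovery is possible for every such choice. Casazza, Freeman, and Lynch \cite{CFL} carried this question over to Banach spaces, using the following notion from \cite{FOSZ}. Throughout, $X$ is a real or complex Banach space.

\begin{defin}
A sequence $(x_j,f_j)_{j=1}^\infty$ in $X\times X^*$ is an \emph{approximate Schauder frame} if $Sx=\sum_{j=1}^\infty f_j(x)x_j$ converges for every $x\in X$ and the \emph{frame operator} $S$ is an isomorphism of $X$ onto itself. It is a \emph{$C$-approximate Schauder frame} if also $\|S\|,\|S^{-1}\|\leq C$. It is \emph{unconditional} if the series always converges unconditionally, and \emph{$D$-unconditional} if in addition $\|\sum_j\vp_jf_j(x)x_j\|\leq D\|Sx\|$ for all $x\in X$ and all signs $\vp_j=\pm1$.
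\end{defin}

\begin{defin}
The \emph{weavings} of two sequences $(y^0_j)_{j=1}^\infty$ and $(y^1_j)_{j=1}^\infty$ are the sequences $(y_j^{\sigma(j)})_{j=1}^\infty$ with $\sigma\in\{0,1\}^\N$. Two approximate Schauder frames are \emph{woven} if, for some $C\geq1$, all their weavings are $C$-approximate Schauder frames.
\end{defin}

There are two main theorems in \cite{CFL}, and we prove both in full. (Our numbering and comments refer to the arXiv version of that paper.) The first, \cite[Theorem 2.4]{CFL}, says that the common constant in the last definition comes for free. It is Theorem \ref{T:frames} below. The Hilbert space case is \cite[Theorem 4.5]{BCGLL}, and we borrow the outline of that proof: find a bound for all weavings with one particular initial segment, and then change the segment. For us the first step is an application of Baire's theorem. The second, which in \cite{BCGLL} rests on weak compactness of the unit ball, becomes an observation about finite rank operators. This also supplies a step that is missing from the argument in \cite{CFL}; see Example \ref{E:diagonal}.

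The second theorem, \cite[Theorem 4.5]{CFL}, is our Theorem \ref{T:bases}. Its central assertion is that if all weavings of two unconditional bases are unconditional basic sequences, then they have a common unconditional constant and each of them spans the space. For Riesz bases, related results appear in \cite[Section 5]{BCGLL} and, in terms of submatrices of the change of basis matrix, in \cite[Section 3]{CMN}. The proof in \cite{CFL} uses the first theorem, a separate uniformity result for bases, and two lemmas on projections. Completeness is then obtained by constructing several sequences subject to six conditions and estimating their alternating averages.

We need none of these results or estimates. Lemma \ref{L:compact} says that if bounded, disjointly supported vectors $u_n$ and $v_n$ from the two bases have a convergent sum, then they converge separately along a subsequence. Taking the limit of the sum to be $0$ gives the uniform constant, and taking it to be an arbitrary vector gives completeness. The use of finite weavings goes back to \cite[Theorem 5.2]{BCGLL}, and coordinatewise limits, gliding humps, and alternating signs all occur in \cite{CFL}. The simplification comes from isolating the compactness statement and proving it with weakly Cauchy sequences.

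Only textbook functional analysis is assumed. For the basic properties of unconditional bases, see \cite[Section 1.c]{LT}.

\section{A common constant for weavings of approximate Schauder frames}

Let $(x^0_j,f^0_j)_{j=1}^\infty$ and $(x^1_j,f^1_j)_{j=1}^\infty$ be approximate Schauder frames for $X$. When the weaving given by $\sigma$ is an approximate Schauder frame, we denote its frame operator by $S_\sigma$. We give $\{0,1\}^\N$ its compact product topology. The argument for the following lemma is that of \cite[Lemma 2.1]{CFL}.

\begin{lem}\label{L:continuous}
If all weavings are approximate Schauder frames, then $\sigma\mapsto S_\sigma x$ is continuous for each $x\in X$.
\end{lem}

\begin{proof}
The partial sums of $\sum_j f_j^{\sigma(j)}(x)x_j^{\sigma(j)}$ are continuous in $\sigma$, so it suffices to show that they are uniformly Cauchy. If not, there are $\vp>0$, finite intervals $I_1<I_2<\cdots$, and $\sigma_k\in\{0,1\}^\N$ with $\|\sum_{j\in I_k}f_j^{\sigma_k(j)}(x)x_j^{\sigma_k(j)}\|\geq\vp$ for all $k$. The series then diverges for any $\sigma$ that agrees with $\sigma_k$ on $I_k$ for every $k$, a contradiction.
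\end{proof}

\begin{thm}\label{T:frames}
Two approximate Schauder frames for $X$ are woven if and only if each of their weavings is an approximate Schauder frame. If each weaving is an unconditional approximate Schauder frame, then all weavings are $D$-unconditional for a single $D\geq 1$.
\end{thm}

\begin{proof}
Suppose that each weaving is an approximate Schauder frame. By Lemma \ref{L:continuous}, compactness, and the uniform boundedness principle, $\sup_\sigma\|S_\sigma\|<\infty$. To bound the inverses, consider the sets
\[
\{\sigma:\ \|x\|\leq k\|S_\sigma x\|\text{ for all }x\in X\},\qquad k\in\N.
\]
They are closed and cover $\{0,1\}^\N$, so one of them has an interior point by Baire's theorem. Hence there are $k,N\in\N$ and $w\in\{0,1\}^N$ such that $\|S_\sigma^{-1}\|\leq k$ on the compact set $W=\{\sigma:\sigma|_{[1,N]}=w\}$. For each $y\in X$ the map $\sigma\mapsto S_\sigma^{-1}y$ is continuous on $W$, because
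\[
\|S_\sigma^{-1}y-S_\tau^{-1}y\|\leq k\|(S_\tau-S_\sigma)S_\tau^{-1}y\|\qquad(\sigma,\tau\in W).
\]

Fix $w'\in\{0,1\}^N$. For $\sigma\in W$, let $\sigma'$ be obtained from $\sigma$ by replacing $w$ with $w'$. The operator $F=S_{\sigma'}-S_\sigma$ has finite rank and does not depend on $\sigma$. Write $Fx=\sum_{l=1}^r g_l(x)y_l$ with $g_l\in X^*$ and $y_l\in X$. The invertible operators $G_\sigma=S_\sigma^{-1}S_{\sigma'}$ are then given by
\[
G_\sigma x=x+\sum_{l=1}^r g_l(x)S_\sigma^{-1}y_l,
\]
so they depend continuously on $\sigma\in W$ in the \emph{operator norm}. Since inversion is norm continuous and $W$ is compact, the operators $G_\sigma^{-1}$ are uniformly bounded, and hence so are the operators $S_{\sigma'}^{-1}=G_\sigma^{-1}S_\sigma^{-1}$. There are only finitely many choices of $w'$, so the frames are woven, say with constant $C$. The converse is trivial.

Now suppose that all weavings are unconditional. This includes the two given frames, so the uniform boundedness principle provides $M\geq1$ with $\|\sum_{j\in\Gamma}f_j^t(x)x_j^t\|\leq M\|x\|$ for all $x\in X$, $\Gamma\subseteq\N$, and $t\in\{0,1\}$. Splitting $\N$ into four sets according to the values of $\sigma(j)$ and $\vp_j$ gives
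\[
\Big\|\sum_j\vp_jf_j^{\sigma(j)}(x)x_j^{\sigma(j)}\Big\|\leq4M\|x\|\leq4MC\|S_\sigma x\|.\qedhere
\]
\end{proof}

In \cite[Lemma 2.3]{CFL} it is shown that each $x$ admits $\delta>0$ with $\|S_\sigma x\|\geq\delta\|x\|$ for all $\sigma$. This is then applied, with a single $\delta$, to the vectors $S_\sigma^{-1}y$, which vary with $\sigma$. The next example shows that compactness and such pointwise bounds are not enough, which is why we used the finite rank differences between weavings.

\begin{ex}\label{E:diagonal}
Let $T_n$ be the diagonal operator on $\ell_2$ which divides the $n$th coordinate by $n$ and fixes the others, and let $T_\infty=I$. For each $x$, the map $n\mapsto T_nx$ is continuous on the compact space $\N\cup\{\infty\}$. All these operators are invertible, and $\inf_n\|T_nx\|>0$ whenever $x\neq0$. However, $\|T_n^{-1}\|=n$.
\end{ex}

\section{Weavings of unconditional bases}

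We turn to the characterization theorem, whose proof is independent of the previous section. A basic sequence is \emph{$C$-unconditional} if changing the signs of the coefficients of a vector multiplies its norm by at most $C$. Its coordinate projections then have norm at most $C$. We write $[z_i]$ for the closed span of $(z_i)$. The first lemma is classical and belongs to the circle of ideas of James \cite{J}. Some terms of a block sequence are allowed to be zero.

\begin{lem}\label{L:weak}
Let $(z_i)_{i=1}^\infty$ be an unconditional basic sequence in $X$.
\begin{enumerate}[(a)]
\item If the partial sums of $\sum_i c_iz_i$ are bounded, then they are weakly Cauchy.
\item Every weakly Cauchy block sequence $(y_k)$ of $(z_i)$ is weakly null.
\end{enumerate}
\end{lem}

\begin{proof}
The multipliers $z_i\mapsto\theta_iz_i$ with $|\theta_i|=1$ are uniformly bounded operators on $[z_i]$. Let $f\in X^*$. For (a), choosing $\theta_i$ with $\theta_ic_if(z_i)\geq0$ shows that $\sum_i|c_if(z_i)|<\infty$. For (b), take a multiplier $T$ with $Ty_k=(-1)^ky_k$ for all $k$. Both $f(y_k)$ and $f(Ty_k)=(-1)^kf(y_k)$ converge, so $f(y_k)\to0$.
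\end{proof}

Fix two $C$-unconditional bases $(x_i^0)_{i=1}^\infty$ and $(x_i^1)_{i=1}^\infty$ of $X$, with biorthogonal functionals $(x_i^{0*})_{i=1}^\infty$ and $(x_i^{1*})_{i=1}^\infty$. It is convenient to index the weavings by the sets $A=\sigma^{-1}(0)$, so we put
\[
(z_i^A,g_i^A)=\begin{cases}(x_i^0,x_i^{0*})&\text{if }i\in A,\\(x_i^1,x_i^{1*})&\text{if }i\notin A.\end{cases}
\]
We write $A_n\to A$ if the indicator functions converge pointwise. Let $P_A$ and $Q_A$ be the coordinate projections of the two bases onto
\[
U_A=[x_i^0]_{i\in A}\qquad\text{and}\qquad V_A=[x_i^1]_{i\in A},
\]
respectively. Their kernels are $U_{A^c}$ and $V_{A^c}$.

\begin{lem}\label{L:compact}
Assume that every weaving $(z_i^A)$ is an unconditional basic sequence. Suppose that $A_n\to A$, that $u_n\in U_{A_n}$ and $v_n\in V_{A_n^c}$ are bounded sequences, and that $u_n+v_n\to x$ in norm. Then a subsequence of $(u_n,v_n)$ converges in norm to a pair $(u,v)\in U_A\times V_{A^c}$.
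\end{lem}

\begin{proof}
Pass to a subsequence along which $a_i=\lim_n x_i^{0*}(u_n)$ and $b_i=\lim_n x_i^{1*}(v_n)$ exist for all $i$. Then $a_i=0$ for $i\notin A$ and $b_i=0$ for $i\in A$. The vectors
\[
p_m=\sum_{i\leq m}a_ix_i^0=\lim_nP_{[1,m]}u_n,\qquad q_m=\sum_{i\leq m}b_ix_i^1=\lim_nQ_{[1,m]}v_n
\]
are bounded, so $p_m+q_m=\sum_{i\leq m}(a_i+b_i)z_i^A$ is weakly Cauchy by Lemma \ref{L:weak}(a).

Let $m_1=1$ and $n_0=0$. Given $m_k$, choose $n_k>n_{k-1}$ so that $P_{[1,m_k]}u_{n_k}$ and $Q_{[1,m_k]}v_{n_k}$ are within $1/k$ of $p_{m_k}$ and $q_{m_k}$, respectively. Then choose $m_{k+1}>m_k$ so that $P_{(m_{k+1},\infty)}u_{n_k}$ and $Q_{(m_{k+1},\infty)}v_{n_k}$ have norm less than $1/k$. Setting $I_k=(m_k,m_{k+1}]$, $u_k'=P_{I_k}u_{n_k}$, and $v_k'=Q_{I_k}v_{n_k}$, we have
\begin{equation}\label{E:hump}
\|u_{n_k}-p_{m_k}-u_k'\|\to0\qquad\text{and}\qquad\|v_{n_k}-q_{m_k}-v_k'\|\to0.
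\end{equation}
The vectors $y_k=u_k'+v_k'$ form a block sequence of the single weaving $(z_i^B)$, where $B=\bigcup_k(A_{n_k}\cap I_k)$. By \eqref{E:hump},
\begin{equation}\label{E:sum}
(p_{m_k}+q_{m_k})+y_k\to x\quad\text{in norm}.
\end{equation}
Thus $(y_k)$ is weakly Cauchy, and hence weakly null by Lemma \ref{L:weak}(b).

It follows that $p_{m_k}+q_{m_k}\to x$ weakly. So $x$ lies in $[z_i^A]$, and applying the coefficient functionals of $(z_i^A)$ shows that $x=\sum_i(a_i+b_i)z_i^A$. As this series converges unconditionally, $p_m$ and $q_m$ converge in norm to vectors $u\in U_A$ and $v\in V_{A^c}$ with $u+v=x$. Now \eqref{E:sum} gives $\|y_k\|\to0$, and the unconditionality of $(z_i^B)$ gives $\|u_k'\|,\|v_k'\|\to0$. By \eqref{E:hump}, $u_{n_k}\to u$ and $v_{n_k}\to v$.
\end{proof}

As in \cite{CFL}, the distance $d(Y,Z)$ between two subspaces is the infimum of $\|y-z\|$ over all $y\in Y$ and $z\in Z$ such that at least one of $y,z$ has norm one. By homogeneity, $d(U_A,V_{A^c})\geq D^{-1}$ means exactly that
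\begin{equation}\label{E:angle}
\max\{\|u\|,\|v\|\}\leq D\|u+v\|\qquad\text{for all }u\in U_A,\ v\in V_{A^c}.
\end{equation}
If \eqref{E:angle} holds, then $(z_i^A)$ is a $2CD$-unconditional basic sequence. Indeed, write a finite linear combination of the $z_i^A$ as $u+v$. Changing the signs of its coefficients produces a vector of norm at most $C\|u\|+C\|v\|\leq2CD\|u+v\|$.

\begin{thm}\label{T:bases}
For two $C$-unconditional bases of $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item Each weaving $(z_i^A)_{i=1}^\infty$ is an unconditional basis of $X$.
\item For some $K>0$, each weaving $(z_i^A)_{i=1}^\infty$ is a $K$-unconditional basis of $X$.
\item Each $(z_i^A,g_i^A)_{i=1}^\infty$ is an unconditional approximate Schauder frame for $X$.
\item Each weaving $(z_i^A)_{i=1}^\infty$ is an unconditional basic sequence.
\item For some $D>0$, we have $d(U_A,V_{A^c})\geq D^{-1}$ for all $A\subseteq\N$.
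\item For some $E>0$ and all $A\subseteq\N$, the maps $P_A|_{V_A}:V_A\to U_A$ and $Q_A|_{U_A}:U_A\to V_A$ are bijections whose inverses have norm at most $E$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (i)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(ii)$\Rightarrow$(vi)$\Rightarrow$(iii)$\Rightarrow$(i). The first implication is trivial, the next two come from Lemma \ref{L:compact}, and the last three are essentially linear algebra.

For (iv)$\Rightarrow$(v), suppose that (v) fails. Then there are sets $A_n$ and vectors $u_n\in U_{A_n}$, $v_n\in V_{A_n^c}$ with $\max\{\|u_n\|,\|v_n\|\}=1$ and $u_n+v_n\to0$. We may assume that $A_n\to A$. Lemma \ref{L:compact} gives $u\in U_A$ and $v\in V_{A^c}$, not both zero, with $u+v=0$. This is impossible, since $u$ and $v$ have disjoint supports with respect to the basic sequence $(z_i^A)$.

For (v)$\Rightarrow$(ii), we have seen that every weaving is a $2CD$-unconditional basic sequence, so only completeness is in question. Fix $A\subseteq\N$ and $x\in X$, and let $A_n=A\cap[1,n]$. The subspace $V_{A_n^c}$ has finite codimension $|A_n|=\dim U_{A_n}$, and it meets $U_{A_n}$ only in $0$ by \eqref{E:angle}. Hence $x=u_n+v_n$ with $u_n\in U_{A_n}$ and $v_n\in V_{A_n^c}$, and both vectors have norm at most $D\|x\|$ by \eqref{E:angle}. Lemma \ref{L:compact} gives $x\in U_A+V_{A^c}\subseteq[z_i^A]$.

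For (ii)$\Rightarrow$(vi), let $R$ be the coordinate projection of the basis $(z_i^A)$ onto $U_A$, so that $\|R\|\leq K$. The projections $R$ and $Q_A$ have the same kernel $V_{A^c}$, and therefore $RQ_A=R$ and $Q_AR=Q_A$. Thus $R|_{V_A}$ is the inverse of $Q_A|_{U_A}$. In the same way, the coordinate projection of $(z_i^{A^c})$ onto $V_A$ provides the inverse of $P_A|_{V_A}$. So (vi) holds with $E=K$.

For the remaining implications we note, as in \cite{CFL}, that for every $A$ and $x$ the series $\sum_i g_i^A(x)z_i^A$ converges unconditionally to $S_Ax$, where
\[
S_A=P_A+Q_{A^c}.
\]

For (vi)$\Rightarrow$(iii), recall that if a projection maps a subspace bijectively onto its range, then that subspace is an algebraic complement of its kernel. So (vi) gives
\[
X=V_A\oplus U_{A^c}=U_A\oplus V_{A^c}.
\]
On $V_A$ the operator $S_A$ equals $P_A$, a bijection onto $U_A$. On $U_{A^c}$ it equals $Q_{A^c}$, a bijection onto $V_{A^c}$ by (vi) for $A^c$. Hence $S_A$ is a bijection of $X$, and its inverse is bounded by the open mapping theorem.

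For (iii)$\Rightarrow$(i), the surjection $S_A$ has its range in $U_A+V_{A^c}$, while the injection $S_{A^c}=P_{A^c}+Q_A$ vanishes on $U_A\cap V_{A^c}$. Thus $X=U_A\oplus V_{A^c}$. Both summands are closed, so the open mapping theorem gives \eqref{E:angle} for this $A$ and some $D$. Therefore $(z_i^A)$ is an unconditional basic sequence which spans $X$.
\end{proof}

\end{document}
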